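\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\IP}{{\mathbb P}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Covering gonality and symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study curves of small gonality covering the $k$th symmetric product of a
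smooth complex curve $C$ of genus $g>k$. We show that the covering gonality
of the symmetric product equals the gonality of $C$ whenever
$k+\gon(C)\le g+2$, and hence for every curve of genus at least $2k-2$. Such
a result was known only for $k\le 4$. We then show that if
$k+\gon(C)\le g+1$ then, apart from a few classical exceptions, the obvious
copies of $C$ are the only covering curves of this gonality. The latter
inequality cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

The gonality of a curve measures how far the curve is from being rational.
For a variety of higher dimension, the least gonality of a curve through a
very general point, called the covering gonality, measures in the same way
how far the variety is from being uniruled; see \cite{bdelu} and \cite{cm}.
The symmetric products $C^{(k)}$ of a smooth curve $C$ of genus $g$ are
among the first varieties for which one would like to know this number.
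They are swept out by the curves $B+C$, with $B\in C^{(k-1)}$, so their
covering gonality is at most $\gon(C)$. For $k>g$ they are uniruled, and for
$k=g$ they are birational to the Jacobian. For $k<g$, Bastianelli and Picoco
\cite{bp1} proposed that the covering gonality should be exactly $\gon(C)$.

The case $k=2$ is a theorem of Bastianelli \cite{ba}. The cases $k=3,4$ are
proved in \cite{bp1}, except when $(k,g,\gon(C))$ is $(3,4,3)$ or $(4,5,4)$.
In \cite{bp2} the covering curves of least gonality are classified for
$k\le4$ and $g\ge k+4$. These proofs go through the possible
configurations of points one at a time and, as noted in \cite{bp1}, the
combinatorics breaks down for $k\ge5$. Our purpose is to treat all $k$ at
once, with no generality assumption on $C$.

We show in Theorem \ref{main} that
$$
\min\{\gon(C),\,g-k+2\}\le\covgon(C^{(k)})\le\gon(C)
$$
for all $k<g$. So the proposed equality holds for every $k$ and every curve
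of genus $g\ge 2k-2$, and more generally whenever $k+\gon(C)\le g+2$. This
contains the three results on covering gonality just quoted, and decides the
case $(3,4,3)$. In Theorem \ref{thm:least} we show that if
$k+\gon(C)\le g+1$, the curves $B+C$ are the only covering curves of least
gonality, provided that $g\ge6$ and $C$ is not hyperelliptic, bielliptic or
a plane quintic. This extends the main theorem of \cite{bp2} to all $k$,
and the bound is sharp by Example \ref{ex:residual}. We do not prove the
proposed equality in full: the $\gon(C)-3$ largest values of $k$ below $g$
remain open, and we comment on them in Section \ref{sec:examples}.

Our starting point is the same as that of \cite{ba} and \cite{bp1}. By the
trace method of Mumford \cite{mu} and Lopez and Pirola \cite{lp}, the $d$
divisors in a fiber of a pencil on a covering curve span linear spaces in
canonical space whose Pl\"ucker vectors are dependent. We also use an
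observation from \cite[Claim 3.6]{bp1}: if a set $Q$ of points meets all of
these divisors but one, say $D$, then $D+Q$ moves. There it is used to
conclude that $\gon(C)\le k+|Q|$, which loses its force as $k$ grows. We use
instead that $D$ is generic to get $\gon(C)\le2|Q|$, a bound in which $k$
does not appear (Proposition \ref{prop:double}). It then suffices to find a
set $Q$ each of whose points meets, on average, two of the divisors. A
short combinatorial argument (Lemma \ref{lem:sets}) provides such a set, or
else a configuration which yields a divisor of small Clifford index.

\section{Covering families}

We fix a smooth, connected, projective complex curve $C$ of genus $g\ge2$,
with canonical bundle $\omega_C$ and gonality $\gamma$. The letter $k$ always
denotes an integer with $1\le k\le g-1$.

\begin{defn}
A \emph{covering family of degree $d$} on $C^{(k)}$ consists of a smooth
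projective family $\E\to T$ of connected curves over an irreducible variety,
a dominant morphism $f\colon\E\to C^{(k)}$ which is nonconstant on the
fibers, and a morphism $\E\to\IP^1$ which has degree $d$ on each fiber. The
\emph{covering gonality} $\covgon(C^{(k)})$ is the least degree of a
covering family.
\end{defn}

Since the curves on $C^{(k)}$ form countably many families, this is also the
least gonality of the normalization of an integral curve through a very
general point; see \cite[Section 1]{bdelu}.

It is convenient to replace a family by its geometric generic member. Let
$K$ be an algebraic closure of $\IC(T)$, and let $F:=K(u)$ be the function
field of $\IP^1_K$. Fix an algebraic closure $\Fb$ of $F$, and set
$G:=\Gal(\Fb/F)$. From now on, points and divisors of $C$ are allowed to
have coordinates in $\Fb$, so that $G$ acts on them. We identify a reduced
divisor with its set of points. We also fix a nonconstant rational function
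$z\in\IC(C)$.

\begin{defn}
An effective divisor $D=p_1+\dots+p_k$ is \emph{generic} if it lies over the
generic point of $C^{(k)}$, that is, if $z(p_1),\dots,z(p_k)$ are
algebraically independent over $\IC$. It is \emph{moving} if some $p_a$ is
not in $C(K)$. It is \emph{irreducible} if its stabilizer $G_D$ acts
transitively on its points. We write $d(D)$ for the number of conjugates of
$D$ under $G$.
\end{defn}

Given a covering family of degree $d$, the function field of the curve
$\E_K$ is an extension of $F$ of degree $d$. Once we embed it in $\Fb$, the
map $f$ becomes a generic moving divisor $D$ of degree $k$ with $d(D)\le d$.

Each orbit $D'$ of $G_D$ on the points of a generic divisor $D$ is generic
and irreducible, and $d(D')\le d(D)$ because $G_D\subseteq G_{D'}$. We call
these orbits the \emph{components} of $D$. If $D$ is moving, so is at least
one of its components.

Set $V:=H^0(C,\omega_C)^*\otimes_{\IC}\Fb$. For a point $p$ not in $C(\IC)$,
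let $v_p\in V$ be the functional $\alpha\mapsto(\alpha/dz)(p)$; it
represents the canonical image of $p$. For a finite set $A$ of such points,
let $\langle A\rangle$ be the span of the $v_p$ with $p\in A$, let $\rk A$ be
its dimension, and let $v_A$ be the exterior product of these vectors in
some order. By Riemann--Roch,
\begin{equation}\label{eq:rr}
h^0(A)=|A|+1-\rk A\quad\text{and}\quad h^1(A)=g-\rk A.
\end{equation}
We call $A$ \emph{independent} if $\rk A=|A|$, or equivalently if
$h^0(A)=1$. Generic divisors of degree at most $g$ are independent.

Let $\partial$ be the derivation $d/du$ of $\Fb$ over $K$; its kernel is
$K$. Call a $\IC$-derivation $\delta$ of $\Fb$ \emph{horizontal} if
$\delta(K)\subseteq K$ and $\delta u=0$. The derivation $\partial$ and the
horizontal derivations commute with $G$, and together they span the
$\Fb$-vector space of all $\IC$-derivations of $\Fb$. The trace method takes
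the following form.

\begin{lemma}\label{lem:trace}
Let $X$ be a smooth projective complex variety and $\eta$ a regular $j$-form
on $X$, with $j\ge1$. Let $x_1,\dots,x_d$ be the conjugates of a point
$x\in X(\Fb)$. Then, for all horizontal $\delta_2,\dots,\delta_j$,
$$
\sum_{i=1}^d(x_i^*\eta)(\partial,\delta_2,\dots,\delta_j)=0.
$$
\end{lemma}

\begin{proof}
The field of definition $F'$ of $x$ over $F$ is the function field of a
smooth projective curve $E$ over $K$, and $x$ extends to a morphism
$E\to X$. The sum is the trace from $F'$ to $F$ of
$h:=(x^*\eta)(\partial,\delta_2,\dots,\delta_j)$.

We check that $h\,du$ is a regular differential on $E$. Let $w$ be a local
parameter at a closed point of $E$. The restriction of $\delta_a$ to $K$
extends to a derivation $\delta_a'$ of the local ring at that point with
$\delta_a'w=0$. Since $\delta_a-\delta'_a$ is a multiple of $\partial$ and
$\eta$ is alternating,
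$$
h\,du=(x^*\eta)(d/dw,\delta_2',\dots,\delta_j')\,dw,
$$
which is regular at the point. The trace of $h\,du$ is therefore a regular
differential on $\IP^1_K$, and so it is zero.
\end{proof}

The first assertion below is the Cayley--Bacharach property of
\cite[Section 4]{ba}.

\begin{prop}\label{prop:cb}
Let $D$ be a generic moving divisor of degree $k$, with conjugates
$D_1,\dots,D_d$. Then there are nonzero $c_1,\dots,c_d\in\Fb$ such that
\begin{equation}\label{eq:cb}
c_1v_{D_1}+\dots+c_dv_{D_d}=0\quad\text{in }\textstyle\bigwedge^kV.
\end{equation}
In particular, $d\ge2$. Moreover, if $k\ge2$ and $d=2$, then $D_1+D_2$ is not
a canonical divisor.
\end{prop}

\begin{proof}
For $\alpha\in H^0(C,\omega_C)$, let $\widehat\alpha$ be the regular $1$-form
on $C^{(k)}$ whose pullback to $C^k$ is the sum of the pullbacks of $\alpha$
from the factors. For a $\IC$-derivation $\delta$ of $\Fb$, set
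$$
D_*\delta:=\sum_{p\in D}\delta(z(p))\,v_p\in V,
$$
so that $(D^*\widehat\alpha)(\delta)$ is the value of $D_*\delta$ on
$\alpha$. Applying Lemma \ref{lem:trace} to all products
$\widehat\alpha_1\wedge\dots\wedge\widehat\alpha_j$, we get
\begin{equation}\label{eq:trace}
\sum_{i=1}^d D_{i*}\partial\wedge D_{i*}\delta_2\wedge\dots\wedge
D_{i*}\delta_j=0
\end{equation}
for all horizontal $\delta_2,\dots,\delta_j$.

Since $D$ is generic, the linear map $D_*$ has image $\langle D\rangle$, of
dimension $k$. Since $D$ is moving, $D_*\partial\ne0$. So there are
horizontal $\delta_2,\dots,\delta_k$ such that
$D_*\partial,D_*\delta_2,\dots,D_*\delta_k$ is a basis of
$\langle D\rangle$. By conjugation, the same derivations give a basis of each
$\langle D_i\rangle$. With this choice, \eqref{eq:trace} is a relation of the
form \eqref{eq:cb}.

Suppose now that $k\ge2$ and $d=2$, and that $D_1+D_2$ is canonical. Then the
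class of $D_1+D_2$ is a $\IC$-point of the Picard variety. The forms
$\widehat\alpha$ are pulled back from invariant forms on that variety, so
$D_{2*}=-D_{1*}$. For $j=2$, equation \eqref{eq:trace} thus reads
$2D_{1*}\partial\wedge D_{1*}\delta_2=0$, contrary to the choice of
$\delta_2$.
\end{proof}

\section{Special divisors}

As usual, $C^r_n\subseteq C^{(n)}$ and $W^r_n\subseteq\Pic^n(C)$ are the
complex varieties of divisors and line bundles with $h^0\ge r+1$. The
Clifford index of a divisor $A$ is $\Cliff(A):=\deg A-2h^0(A)+2$. In the
situation of \eqref{eq:rr},
$$
\Cliff(A)=2\rk A-|A|.
$$

We will use the following five results. They apply equally to divisors
with coordinates in $\Fb$, since such a divisor can be specialized to a
complex one with the same degree and the same $h^0$.

\begin{enumerate}
\item (Brill--Noether existence, \cite[Chapter V]{acgh}) We have
$\gamma\le\lfloor(g+3)/2\rfloor$.
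\item (Clifford, \cite[Chapter III]{acgh}) If $h^0(A)\ge2$ and $h^1(A)\ge1$,
then $\Cliff(A)\ge0$. Equality implies that $A$ is canonical or $C$ is
hyperelliptic.
\item (Coppens--Martens, \cite[Theorem 2.3]{coma}) If $h^0(A)\ge2$ and
$h^1(A)\ge2$, then $\gamma\le\Cliff(A)+3$.
\item (Fulton--Harris--Lazarsfeld, \cite{fhl}) If $\dim W^1_n\ge2$, then
$W^1_{n-1}$ is nonempty, of dimension at least $\dim W^1_n-2$.
\item (Martens--Mumford, \cite[Theorems IV.5.1 and IV.5.2]{acgh}) If
$4\le n\le g-2$ and $\dim W^1_n\ge n-3$, then $C$ is hyperelliptic, trigonal,
bielliptic or a smooth plane quintic.
\end{enumerate}

Genericity will enter through a count of parameters.

\begin{lemma}\label{lem:count}
Let $A$ be an effective divisor of degree $n$ with $h^0(A)=r+1$, and suppose
that $A$ contains a generic divisor of degree $k$. Then $\dim C^r_n\ge k$ and
$\dim W^r_n\ge k-r$.
\end{lemma}

\begin{proof}
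The point of the complex variety $C^{(n)}$ under $A$ has a residue field of
transcendence degree at least $k$. Its closure thus has dimension at least
$k$, and the general member of the closure has $h^0=r+1$. The general fiber
of the Abel map on the closure has dimension at most $r$.
\end{proof}

The next result says that if a few points suffice to make a generic divisor
move, then the gonality is small, however large the degree of the divisor
may be. Its proof, by doubling a pencil, is the one Mumford used for (5),
later developed by Keem and Coppens; compare \cite[Section IV.5]{acgh}.

\begin{prop}\label{prop:double}
Let $D$ be a generic divisor of degree $k$, and $Q$ an effective divisor of
degree $q$ such that $h^0(D+Q)\ge2$. If $k+2q\le g$, then $\gamma\le2q$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:count}, $\dim C^1_{k+q}\ge k$. Let $m$ be the least integer
such that $C^1_m$ is nonempty and has dimension at least $m-q$. Then
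$m\le k+q$. Let $\Sigma$ be a component of $C^1_m$ of dimension at least
$m-q$. By the minimality of $m$, it is not contained in $C^1_{m-1}+C$. So its
general member defines a complete pencil without base points. The image $W$
of $\Sigma$ in $W^1_m$ therefore has dimension
$$
w\ge m-q-1.
$$

Recall that at a line bundle $M$ of degree $n$ with $h^0(M)=r+1$, the tangent
space to $W^r_n$ has dimension $g$ minus the rank of the multiplication map
$$
\mu_M\colon H^0(M)\otimes H^0(\omega_C\otimes M^{-1})\longrightarrow
H^0(\omega_C);
$$
see \cite[Proposition IV.4.2]{acgh}. Let $L\in W$ be general. By the
base-point-free pencil trick, the kernel of $\mu_L$ has dimension
$h^1(L^2)$. Since $h^1(L)=g-m+1$, we obtain
$$
w\le 2m-g-2+h^1(L^2)=h^0(L^2)-3.
$$
In particular,
$$
h^1(L^2)\ge w+g+2-2m\ge g+1-m-q\ge g+1-k-2q\ge1.
$$

Write $h^0(L^2)=r+1$, so that $r\ge w+2$. Squaring is a finite map, so it
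sends $W$ onto a subvariety of $W^r_{2m}$ of dimension $w$ through $L^2$.
Both factors in the source of $\mu_{L^2}$ are nonzero, and a product of
nonzero sections is nonzero. Hence the rank of $\mu_{L^2}$ is at least
$h^0(L^2)+h^1(L^2)-1=g-2m+2r$. Thus
$$
w\le2m-2r\le2m-2w-4.
$$
Together with $w\ge m-q-1$, this gives $m\le3q-1$.

Finally, applying (4) a total of $\lfloor w/2\rfloor$ times, we find
$$
\gamma\le m-\frac{w-1}{2}\le\frac{m+q+2}{2}\le2q+\frac12,
$$
and so $\gamma\le 2q$.
\end{proof}

\section{Covering families and special divisors}

\begin{thm}\label{main}
For every $k$ with $1\le k\le g-1$,
$$
\min\{\gon(C),\,g-k+2\}\le\covgon(C^{(k)})\le\gon(C).
$$
In particular, $\covgon(C^{(k)})=\gon(C)$ if $k+\gon(C)\le g+2$, and this is
always the case when $g\ge2k-2$.
\end{thm}

We reach the theorem through two lemmas and a proposition. The first lemma
is purely combinatorial. The second converts its conclusion into a bound on
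a linear span, and the proposition applies the results of the previous
section to that span.

Given finite sets $D_1,\dots,D_d$ with union $S$, and a subset $Q$ of $S$,
we write
$$
I(Q):=\{\,i \mid D_i\cap Q=\emptyset\,\}.
$$

\begin{lemma}\label{lem:sets}
Let $D_1,\dots,D_d$ be distinct finite sets of the same size, with $d\ge2$.
Suppose that each element of their union $S$ lies in exactly $\mu$ of them.
Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is $Q\subseteq S$ such that $I(Q)$ is nonempty, the $D_i$
with $i\in I(Q)$ are pairwise disjoint, and $2|Q|+|I(Q)|\le d$.
\item[(b)] We have $\mu=2$, the number $d$ is even and at least $4$, and the
sets can be numbered so that $D_{2j-1}$ meets $D_{2j}$ for $j=1,\dots,d/2$.
\end{itemize}
\end{lemma}

(In (a) the set $I(Q)$ may consist of a single index, in which case the
requirement is just that $2|Q|<d$.)

\begin{proof}
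No $D_i$ is contained in another. Hence $\mu<d$. It also follows that if
$I(Q)$ has $b\ge1$ elements, then we can reduce it to a single index $i$ by
adding at most $b-1$ elements to $Q$: for each other $j\in I(Q)$, add an
element of $D_j\sm D_i$. We refer to this as \emph{isolating} an index.

Start with $Q=\emptyset$. As long as two of the sets indexed by $I(Q)$ meet,
add one of their common elements to $Q$. The inequality $2|Q|+|I(Q)|\le d$ is
preserved at each step. If $I(Q)$ is nonempty when the process stops, then
(a) holds. Otherwise we have a set $Q$ of size at most $d/2$ which meets
every $D_i$. Shrink it until it is minimal with this property, and let $p$ be
its size. Then $2\le p\le d/2$, the first inequality because $\mu<d$.

The sets $I(Q\sm\{x\})$ for $x\in Q$ are nonempty and pairwise disjoint. Let
$b$ be the least of their sizes, so that $pb\le d$. Removing from $Q$ an
element which attains this minimum, and then isolating an index, we get a set
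$Q'$ with
$$
|I(Q')|=1\quad\text{and}\quad|Q'|\le p+b-2.
$$
If $b=1$, then $2|Q'|\le d-2$, and (a) holds. If $b\ge2$, then
$$
2|Q'|\le pb-(p-2)(b-2)\le d.
$$
So (a) holds unless $pb=d$ and one of $p$, $b$ equals $2$. When $pb=d$, each
$D_i$ contains exactly one element of $Q$, and $\mu=b$. If $b=2$, this is
(b).

There remains the case $Q=\{x,y\}$, with $\mu=b\ge3$ and $d=2b$. The sets
fall into two halves, those containing $x$ and those containing $y$. Choose
an element $e$ lying in some, but not all, of the sets of the first half.
Since $e$ lies in exactly $b$ sets, it also lies in some, but not all, of the
sets of the second half. As $b\ge3$, it lies in at least two sets of one of
the halves, say the half containing $x$. Then $I(\{y,e\})$ has between $1$
and $b-2$ elements. Isolating an index, we get $Q''$ with $|I(Q'')|=1$ and
$|Q''|\le b-1$. So (a) holds.
\end{proof}

The second lemma is a variant of the bound on linear spaces in special
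position in \cite[Theorem 1.2]{bp1}. We deduce it from Rado's theorem
\cite{ra}: given finitely many finite subsets of a vector space, one can
choose one vector from each so that the chosen vectors are linearly
independent, provided that for every $n$ the union of any $n$ of the subsets
spans a space of dimension at least $n$.

\begin{lemma}\label{lem:span}
Let $D_1,\dots,D_d$ be the conjugates of a generic moving divisor of degree
$k$, and $S$ their union. Let $Q\subseteq S$ be such that $1\in I(Q)$ and
$D_1\cup Q$ is independent. Then there is $J\subseteq I(Q)$, with $1\in J$
and $|J|\ge2$, such that
$$
\rk\Bigl(Q\cup\bigcup_{j\in J}D_j\Bigr)\le k+|Q|+|J|-2.
$$
\end{lemma}

\begin{proof}
Suppose there is no such $J$. Then the images in $V/\langle D_1\cup Q\rangle$
of the sets $D_j$, for $j\in I(Q)\sm\{1\}$, satisfy the hypothesis of Rado's
theorem. So there is a set $Q'$, disjoint from $D_1\cup Q$ and meeting each
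of these $D_j$, such that $D_1\cup Q\cup Q'$ is independent. Take the exterior
product of \eqref{eq:cb} with $v_{Q\cup Q'}$. The first term remains nonzero,
while every other term vanishes because it has a repeated factor. This is
absurd.
\end{proof}

We can now treat irreducible divisors. We keep track of the cases of
equality, as they are needed in the next section.

\begin{prop}\label{prop:irred}
Let $D$ be a generic, moving, irreducible divisor of degree $k\ge2$, and set
$d:=d(D)$. If $k+d\le g+1$, then $\gamma\le d$. If moreover $\gamma=d$, then
either $g\le5$, or $C$ is hyperelliptic, bielliptic or a smooth plane
quintic.
\end{prop}

\begin{proof}
We assume that $\gamma\ge d$, and show that $\gamma=d$ and that $C$ is one of
the curves listed. Since $d\ge2$, this is clear if $C$ is hyperelliptic, so
we assume that it is not.

Let $D_1,\dots,D_d$ be the conjugates of $D$, and $S$ their union. Since $D$
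is irreducible, $G$ acts transitively on $S$. So each point of $S$ lies in
the same number $\mu$ of the $D_i$, and Lemma \ref{lem:sets} applies. Observe
also that, for each $i$,
\begin{equation}\label{eq:indep}
D_i\cup Q\ \text{ is independent whenever }Q\subseteq S\sm D_i\text{ and }
2|Q|<d.
\end{equation}
Indeed, in this situation $k+2|Q|\le g$, so if $D_i\cup Q$ were dependent,
Proposition \ref{prop:double} would give $\gamma\le2|Q|<d$.

We will show that each alternative of Lemma \ref{lem:sets} either finishes
the proof or leads to the following situation:
\begin{equation}\label{eq:four}
d=4,\ \text{ and }D_1\subseteq A\subseteq S\text{ for some $A$ with }
\rk A=k+1\text{ and }|A|\ge2k.
\end{equation}

\emph{Step 1: alternative} (a). Let $Q$ be as in (a), set $s:=|Q|$, and
number the divisors so that $1\in I(Q)$. By \eqref{eq:indep}, we may apply
Lemma \ref{lem:span}. Let $J$ be the set it provides, and put
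$$
n:=|J|\quad\text{and}\quad A:=Q\cup\bigcup_{j\in J}D_j.
$$
Then $n\ge2$ and $2s+n\le d$. The union defining $A$ is disjoint, so
$|A|=s+nk$, whereas $\rk A\le k+s+n-2$. By \eqref{eq:rr} and the hypothesis
$g\ge k+d-1$,
\begin{align*}
h^0(A)&\ge(n-1)(k-1)+2\ge 2,\\
h^1(A)&\ge g-k-s-n+2\ge d+1-s-n\ge s+1,\\
\Cliff(A)&\le s-(n-2)(k-2)\le s.
\end{align*}

Suppose that $s=0$. By Clifford's theorem, $A$ is canonical and
$(n-2)(k-2)=0$. Since $h^1(A)=1$, the second line above forces $n=d$ and
$g=k+d-1$. The case $d=2$ is excluded by Proposition \ref{prop:cb}. So $k=2$,
$d\ge3$ and $g=d+1$. Then $d\le\gamma\le\lfloor(d+4)/2\rfloor$, whence
$d\le4$, $\gamma=d$ and $g\le5$, as required.

Suppose that $s\ge1$. By the theorem of Coppens and Martens,
$$
2s+2\le 2s+n\le d\le\gamma\le s+3.
$$
So $s=1$, $n=2$ and $d=4$, and $A$ satisfies \eqref{eq:four}.

\emph{Step 2: alternative} (b). Write $d=2s+2$, with $s\ge1$, and set
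$T_j:=D_{2j-1}\cap D_{2j}$ for $j=1,\dots,s+1$. Since $\mu=2$, a point of
$T_j$ lies in no third divisor. For the same reason, $G$ permutes the
nonempty intersections $D_i\cap D_{i'}$, with $i\neq i'$, transitively. So
they all have the same size $\lambda\ge1$.

Choose $y_j\in T_j$ for $j=2,\dots,s+1$, and let $Q$ be the set of these $s$
points. Then $I(Q)=\{1,2\}$. By \eqref{eq:indep}, the space
$P:=\langle D_1\cup Q\rangle$ has dimension $k+s$, and by Lemma
\ref{lem:span} it contains $\langle D_2\rangle$. Fix $x\in D_2\sm D_1$. By
\eqref{eq:indep} again, for each $j$ the set
$D_1\cup(Q\sm\{y_j\})\cup\{x\}$ is independent, and therefore spans $P$. It
follows that $P$ does not change when we replace $y_j$ by another point of
$T_j$. So $P$ contains each $\langle T_j\rangle$, and the set
$$
A:=D_1\cup D_2\cup T_2\cup\dots\cup T_{s+1}
$$
has rank $k+s$. Its size is $2k+(s-1)\lambda\ge2k+s-1$. Thus
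$$
h^0(A)\ge k\ge2,\qquad h^1(A)\ge s+1\ge2,\qquad\Cliff(A)\le s+1.
$$
By the theorem of Coppens and Martens, $2s+2\le\gamma\le s+4$, so $s\le2$. If
$s=1$, then $A$ satisfies \eqref{eq:four}.

We rule out $s=2$. In this case $\gamma=6$ and $\Cliff(A)=3$, so that
$\lambda=1$. Suppose first that $k\le3$. The divisor $D_1\cup Q\cup\{x\}$ has
degree $k+3$ and $h^0=2$, so $\dim W^1_{k+3}\ge k-1$ by Lemma
\ref{lem:count}. Then $W^1_5$ is nonempty: directly if $k=2$, and by the
theorem of Fulton, Harris and Lazarsfeld if $k=3$. This contradicts
$\gamma=6$.

Suppose next that $k\ge4$. Then $D_2\sm D_1$ has at least two points, so
\eqref{eq:indep} gives $P=\langle D_1\cup D_2\rangle$. In particular, $P$
does not depend on how $D_3,\dots,D_6$ were paired. As $\lambda=1$, each of
these four divisors meets $k\ge4$ of the other $D_i$, and hence at least two
of the other three. A graph on four vertices with all degrees at least two
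contains a $4$-cycle. So the four divisors can be paired in a second way, and
the argument above puts two more points of $S$ in $P$. Adding them to $A$, we
obtain a divisor with $h^0\ge2$, $h^1\ge2$ and Clifford index $1$. Then
$\gamma\le4$, again a contradiction.

\emph{Step 3: the situation} \eqref{eq:four}. Here $\gamma\ge 4$ and
$k\le g-3$. If $g\le5$, then $\gamma=4$ and we are done, so assume that
$g\ge6$. By \eqref{eq:indep}, every set $A'$ with
$D_1\subsetneq A'\subseteq A$ has rank $k+1$.

If $k\le g-4$, take $A'$ of size $k+2$. Then $h^0(A')=2$, and Lemma
\ref{lem:count} gives $\dim W^1_{k+2}\ge k-1$. If $k=g-3$, take $A'$ of size
$2k$. Then $h^0(A')=k$, and Lemma \ref{lem:count} gives
$\dim W^{k-1}_{2k}\ge1$. By Serre duality, this means that $\dim W^1_4\ge1$.
In both cases the theorem of Martens and Mumford applies. Since $\gamma\ge4$,
the curve $C$ is bielliptic or a smooth plane quintic, and $\gamma=4=d$.
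\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curves $B+C$ form a covering family of degree $\gamma$, which gives the
upper bound. For the lower bound, consider a covering family of degree
$d\le g-k+1$. We must show that $\gamma\le d$.

Let $D$ be the generic moving divisor attached to the family, and let $D'$ be
a moving component of $D$, of degree $k'$. Then $d(D')\le d$ and
$k'+d(D')\le g+1$. If $k'=1$, then \eqref{eq:cb} says that the $d(D')$
conjugates of the point $D'$ are dependent, so their sum moves and
$\gamma\le d(D')$. If $k'\ge2$, the same inequality holds by Proposition
\ref{prop:irred}.

Finally, if $g\ge2k-2$, then
$g-k+2\ge\lceil g/2\rceil+1=\lfloor(g+3)/2\rfloor\ge\gamma$.
\end{proof}

\begin{rmk}
For hyperelliptic and trigonal curves, the theorem gives
$\covgon(C^{(k)})=\gon(C)$ for all $k\le g-1$. For arbitrary $C$, taking
$k=g-1$ shows that the theta divisor of the Jacobian is covered by
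hyperelliptic curves only if $C$ is hyperelliptic.
\end{rmk}

\section{Curves of least gonality}

With the bound on $k$ lowered by one, the cases of equality in Proposition
\ref{prop:irred} let us identify the families that compute the covering
gonality.

\begin{thm}\label{thm:least}
Suppose that $g\ge6$ and that $C$ is not hyperelliptic, bielliptic or a
smooth plane quintic. Suppose that $k+\gon(C)\le g+1$, as is always the case
when $g\ge2k$. Then, in any covering family of degree at most $\gon(C)$ on
$C^{(k)}$, the image of a general member is of the form $B+C$, with
$B\in C^{(k-1)}$.
\end{thm}

\begin{proof}
Let $D$ be the divisor attached to the family, so that $d(D)\le\gamma$. As in
the proof of Theorem \ref{main}, each moving component $D'$ of $D$ satisfies
$\gamma\le d(D')$. Hence $d(D')=d(D)=\gamma$, and Proposition
\ref{prop:irred} shows that $D'$ is a single point. Thus $D$ is the sum of a
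divisor $B$ defined over $K$ and of one or more moving points, each of which
has stabilizer exactly $G_D$. We claim that there is only one moving point.

Suppose that $p$ and $p'$ are two of them. The point $(p,p')$ of $C\times C$
has $\gamma$ conjugates $(p_i,p_i')$, in which the $p_i$ are distinct, and so
are the $p_i'$. Apply Lemma \ref{lem:trace} to the exterior products of a
$1$-form from the first factor and a $1$-form from the second. For each
horizontal $\delta$, we get
$$
\sum_{i=1}^{\gamma}c_i\,v_{p_i}\otimes v_{p_i'}=0,\quad\text{where }
c_i=\partial(z(p_i))\,\delta(z(p_i'))-\delta(z(p_i))\,\partial(z(p_i')).
$$
Since $p+p'$ is generic and moving, we may choose $\delta$ so that one of the
$c_i$ is nonzero. By conjugation, all of them are.

Any $\gamma-1$ of the points $p_i$ are independent, so up to scalars there is
at most one linear relation among the $v_{p_i}$. On the other hand, each
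linear form $\ell$ on $V$ gives such a relation, with coefficients
$c_i\,\ell(v_{p_i'})$. It follows that the $v_{p'_i}$ are all proportional.
Then $h^0(p_1'+p_2')=2$ and $C$ is hyperelliptic, a contradiction.

So $D=B+p$. This says that the geometric generic member of the family maps
onto $B+C$, and hence the image of a general member has the same form.
\end{proof}

\begin{rmk}
Under the hypotheses of the theorem, the only curves of gonality at most
$\gon(C)$ through a very general point $p_1+\dots+p_k$ are the $k$ curves
obtained by letting one of the $p_a$ vary. If $k\ge2$, these miss a second
very general point. So the connecting gonality of $C^{(k)}$, which is the
least gonality of a curve through two very general points, is strictly larger
than $\gon(C)$. For $k\le4$ this is \cite[Corollary 1.2]{bp2}.
\end{rmk}

\section{Examples and further discussion}\label{sec:examples}

The cases of equality in Proposition \ref{prop:irred} are not all artifacts
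of the proof. In particular, bielliptic curves do have to be excluded from
Theorem \ref{thm:least}.

\begin{ex}
Let $C\to Y$ be a double cover of an elliptic curve, with $g\ge6$, so that
$\gamma=4$. The surface $Y^{(2)}$ is ruled by the complete linear series of
degree $2$. The map $C^{(2)}\to Y^{(2)}$ has degree $4$, so the preimages of
the rulings cover $C^{(2)}$ by curves of gonality at most $4$. None of them
is of the form $p+C$, since the image of $p+C$ in $Y^{(2)}$ is an elliptic
curve.
\end{ex}

Nor can the inequality $k+\gon(C)\le g+1$ in that theorem be weakened.

\begin{ex}\label{ex:residual}
Let $C$ be trigonal of genus $g\ge6$, and let $k=g-1$, so that
$k+\gamma=g+2$. Residuation with respect to $\omega_C$ is a birational
involution of $C^{(g-1)}$. It carries the curves $B+C$ to a second covering
family of trigonal curves. If a general member of the second family were of
the form $B'+C$, there would be an automorphism $\sigma$ of $C$ such that the
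class of $p+\sigma(p)$ is independent of $p$, and $C$ would be hyperelliptic.
\end{ex}

Theorem \ref{main} leaves open the values of $k$ with
$g-\gamma+3\le k\le g-1$. For these we obtain only the lower bound $g-k+2$,
and the first undecided case is $(k,g,\gamma)=(4,5,4)$. Our argument stops
here because the bound $k+d-2$ on the rank in Lemma \ref{lem:span} is no
longer smaller than $g$, so that the conjugate divisors need not give rise to
any special divisor. In this range there are also covering curves of small
gonality which are not copies of $C$ at all.

\begin{ex}
Let $\pi\colon C\to Y$ be a double cover of a curve of genus $2$, with
$g\ge7$. By the Castelnuovo--Severi inequality, $\gamma=4$. For a general
$D\in C^{(g-1)}$, consider
$$
E_D:=\{\,M\in\Pic^0(Y)\mid h^0(\pi^*M(D))>0\,\}.
$$
This is a curve through the origin, numerically equivalent to twice the theta
divisor of $\Pic^0(Y)$. Its components have geometric genus at most $5$, and
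hence gonality at most $4$. The curves $E_D$ map to the theta divisor of $C$
and cover it. We thus get a covering family of degree at most $4$ on
$C^{(g-1)}$ whose members lie, in the Jacobian, on translates of an abelian
surface.
\end{ex}

A proof of the equality $\covgon(C^{(k)})=\gon(C)$ for the remaining values
of $k$ would therefore have to account for the curves cut out on the image of
$C^{(k)}$ by translates of abelian subvarieties of the Jacobian.

\begin{thebibliography}{99}

\bibitem{acgh}
E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I},
Grundlehren der Mathematischen Wissenschaften 267, Springer, 1985.

\bibitem{ba}
F.~Bastianelli, \emph{On symmetric products of curves},
Trans. Amer. Math. Soc. \textbf{364} (2012), 2493--2519.

\bibitem{bdelu}
F.~Bastianelli, P.~De Poi, L.~Ein, R.~Lazarsfeld and B.~Ullery,
\emph{Measures of irrationality for hypersurfaces of large degree},
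Compos. Math. \textbf{153} (2017), 2368--2393.

\bibitem{bp1}
F.~Bastianelli and N.~Picoco,
\emph{Covering gonality of symmetric products of curves and Cayley--Bacharach
condition on Grassmannians}, arXiv:2208.00990.

\bibitem{bp2}
F.~Bastianelli and N.~Picoco,
\emph{Moving curves of least gonality on symmetric products of curves},
arXiv:2402.00753.

\bibitem{cm}
N.~Chen and O.~Martin, \emph{A primer on measures of irrationality},
arXiv:2509.03783.

\bibitem{coma}
M.~Coppens and G.~Martens, \emph{Secant spaces and Clifford's theorem},
Compositio Math. \textbf{78} (1991), 193--212.

\bibitem{fhl}
W.~Fulton, J.~Harris and R.~Lazarsfeld,
\emph{Excess linear series on an algebraic curve},
Proc. Amer. Math. Soc. \textbf{92} (1984), 320--322.

\bibitem{lp}
A.~F.~Lopez and G.~P.~Pirola,
\emph{On the curves through a general point of a smooth surface in $\IP^3$},
Math. Z. \textbf{219} (1995), 93--106.

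\bibitem{mu}
D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem{ra}
R.~Rado, \emph{A theorem on independence relations},
Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\end{thebibliography}

\end{document}
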